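\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\bd}{\partial\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
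\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Uniform boundary controllability for Lions' singular perturbation\\ of the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the boundary controllability of the equation $\partial_t^2y+\eps\Delta^2y-\Delta y=0$, with clamped boundary conditions and a single control, in the limit $\eps\to0$.
J.-L.~Lions showed that the normalized cost of the control stays bounded under a multiplier condition on the control region and on the time.
We prove that it stays bounded if and only if the geometric control condition of Bardos--Lebeau--Rauch holds for the limit wave equation, in the same time.
The optimal controls then converge strongly to the optimal Dirichlet control of the wave equation.
The proof combines semiclassical measures with a first order transformation that removes the boundary layer and turns the clamped problem into a Dirichlet problem, uniformly over all high frequency regimes.
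\end{abstract}

\noindent\textbf{Keywords:} wave equation, clamped plate, singular perturbation, observability, geometric control condition, semiclassical measures.

\smallskip
\noindent\textbf{Mathematics Subject Classification:} 93B05, 93B07, 35B25, 35L05, 74K20.

\tableofcontents

\section{Introduction, notations and results}

\subsection{Background and motivation}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected open set with smooth boundary and outward unit normal $\nu$.
We assume, as is usual, that no straight line has a contact of infinite order with $\bd$.
Fix a time $T>0$ and two continuous nonnegative weights, $\theta$ on $\R$ and $b$ on $\bd$, with $\{\theta>0\}=(0,T)$.
The control region is $\Gamma:=\{b>0\}$.
For $\eps\in(0,1]$, consider the system
\begin{equation}\label{eq:control}
\left\{\begin{array}{ll}
\partial_t^2y+\eps\Delta^2y-\Delta y=0&\text{in }(0,T)\times\Omega,\\[2pt]
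y=0,\quad \partial_\nu y=-\eps^{-1/2}\,\theta b\,f&\text{on }(0,T)\times\bd,\\[2pt]
(y,\partial_ty)_{|t=0}=(y_0,y_1)&\text{in }\Omega.
\end{array}\right.
\end{equation}
It describes a membrane with a small bending stiffness or, after a change of time scale, a plate under a large tension.
The displacement is held at zero on the whole boundary, and only the slope is controlled.
For $\eps=0$ one boundary condition is lost, and the relevant problem is the wave equation with a Dirichlet control:
\begin{equation}\label{eq:control0}
\partial_t^2y-\Delta y=0\ \text{ in }(0,T)\times\Omega,\qquad y=\theta b\,f\ \text{ on }(0,T)\times\bd,\qquad (y,\partial_ty)_{|t=0}=(y_0,y_1).
\end{equation}
We ask whether \eqref{eq:control} can be driven to rest by controls $f\in L^2((0,T)\times\bd)$ that stay bounded as $\eps\to0$.

\paragraph{Observability inequality.}
The dual problem is
\begin{equation}\label{eq:P}\tag{P$_\eps$}
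\left\{\begin{array}{ll}
\partial_t^2u+\eps\Delta^2u-\Delta u=0&\text{in }\R\times\Omega,\\[2pt]
u=\partial_\nu u=0&\text{on }\R\times\bd,\\[2pt]
(u,\partial_tu)_{|t=0}=(u_0,u_1)\in\Hc_\eps:=H^2_0(\Omega)\times L^2(\Omega).
\end{array}\right.
\end{equation}
By (P$_0$) we mean the wave equation with the single boundary condition $u=0$ and data in $\Hc_0:=H^1_0(\Omega)\times L^2(\Omega)$.
We write $\|\cdot\|$ and $\|\cdot\|_\partial$ for the norms of $L^2(\Omega)$ and $L^2(\bd)$.
The conserved energy and the observed quantity are
\[
E_\eps(u):=\tfrac12\big(\|\partial_tu\|^2+\|\nabla u\|^2+\eps\|\Delta u\|^2\big),
\qquad
\Obs_\eps u:=\begin{cases}-\sqrt\eps\,\Delta u_{|\bd}&\text{if }\eps>0,\\ \partial_\nu u_{|\bd}&\text{if }\eps=0.\end{cases}
\]

\begin{definition}
Let $\eps\in[0,1]$. We say that \eqref{eq:P} is \emph{observable with cost $\mathfrak C$} if all its solutions satisfy
\begin{equation}\label{eq:Obs}\tag{Obs$_\eps$}
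E_\eps(u)\le\mathfrak C\int_0^T\theta(t)^2\,\|b\,\Obs_\eps u(t)\|_\partial^2\dd t .
\end{equation}
\end{definition}

By duality, the square root of the best $\mathfrak C$ measures the cost of the control (see Appendix~\ref{app:HUM}).

\paragraph{Earlier work.}
The problem is due to Lions \cite{Lions87}, \cite[Tome 2]{Lions88}.
He proved \eqref{eq:Obs} with a cost independent of $\eps$ when the observation takes place on a multiplier set
\begin{equation}\label{eq:mult}
\Gamma(x_0)=\{x\in\bd:\ (x-x_0)\cdot\nu(x)>0\},\qquad x_0\in\R^d,
\end{equation}
during a time larger than the threshold given by the multiplier method, and he deduced that the controls converge to a control of \eqref{eq:control0}.
In dimension one, Castro and M\"unch \cite{CM} obtained asymptotic expansions of the control.

For $\eps=0$ the multiplier condition is not optimal: observability is characterized by the geometric control condition \cite{BLR,BG}.
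Lebeau \cite{Leb92} showed that this condition also suffices for the Schr\"odinger equation and for hinged plates, where the operator is a function of the Dirichlet Laplacian.
To our knowledge, it has remained open whether it suffices in Lions' problem, and what the optimal time is.
Such a statement cannot be read off the limit equation: in periodic homogenization, for instance, uniform controllability requires a frequency cut-off (see \cite{LS} and the references there).

There are two difficulties.
First, at frequencies of order $\eps^{-1/2}$ and beyond, \eqref{eq:P} is not a small perturbation of (P$_0$).
The speed of propagation and the reflection coefficient both change at leading order, and each reflection creates a boundary layer.
Second, only three of the four Cauchy data of an unobserved solution vanish on $\Gamma$, so that Holmgren's theorem gives no unique continuation.

\subsection{Main results}

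\paragraph{Geometric control condition.}
Set $\Sigma:=\Ob\times\mathbb S^{d-1}$.
Let $\Sigma_b$ be the compact space obtained from $\Sigma$ by identifying, over each boundary point, a direction with its mirror image in the tangent plane.
The unit speed generalized billiard flow of Melrose and Sj\"ostrand \cite{MS} is a continuous flow $(\varphi_s)_{s\in\R}$ on $\Sigma_b$.
A point of $\Sigma_b$ over $\bd$ is \emph{nondiffractive} if, for each of its representatives $(x,\xi)$, there are arbitrarily small $s\in\R$ with $x+s\xi\notin\Ob$.
The geometric control condition is
\begin{equation}\label{eq:GCC}\tag{GCC}
\forall\rho\in\Sigma_b,\ \exists s\in(0,T),\qquad \varphi_s(\rho)\text{ is a nondiffractive point over }\Gamma .
\end{equation}

\begin{theorem}[Bardos--Lebeau--Rauch \cite{BLR}, Burq--G\'erard \cite{BG}]\label{th:BLR}
The wave equation \textup{(P$_0$)} is observable with a finite cost if and only if \eqref{eq:GCC} holds.
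\end{theorem}

\paragraph{Uniform observability.}
Our main result says that the same condition, with the same time, governs the perturbed problem.

\begin{theorem}\label{th:main}
The following assertions are equivalent.
\begin{enumerate}
\item The pair $(\Gamma,T)$ satisfies \eqref{eq:GCC}.
\item There are $\eps_0\in(0,1]$ and $\mathfrak C>0$ such that, for all $\eps\in(0,\eps_0]$ and all solutions of \eqref{eq:P},
\begin{equation}\label{eq:UO}\tag{UO}
E_\eps(u)\le\mathfrak C\,\eps\int_0^T\!\!\int_{\bd}|\theta b\,\Delta u|^2 .
\end{equation}
\end{enumerate}
\end{theorem}

No frequency cut-off is imposed on the data.
Since the weights are bounded, \eqref{eq:GCC} also implies \eqref{eq:UO} with $\theta b$ replaced by the indicator function of $(0,T)\times\Gamma$.

\paragraph{Uniform controllability.}

\begin{corollary}\label{cor:control}
Assume \eqref{eq:GCC}.
For all $\eps\in(0,\eps_0]$ and $(y_0,y_1)\in L^2(\Omega)\times H^{-1}(\Omega)$, there is a control that drives \eqref{eq:control} to rest at time $T$.
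The control $f_\eps$ of minimal norm satisfies
\[
\|f_\eps\|_{L^2((0,T)\times\bd)}\le C\,\|(y_0,y_1)\|_{L^2\times H^{-1}},
\]
with $C$ independent of $\eps$.
As $\eps\to0$, it converges strongly in $L^2((0,T)\times\bd)$ to the control of minimal norm that drives \eqref{eq:control0} to rest.
\end{corollary}

\paragraph{Fixed values of the parameter.}
The uniqueness obtained for small $\eps$ extends by analyticity.

\begin{proposition}\label{pr:fixed}
Assume \eqref{eq:GCC}.
Then \eqref{eq:P} is observable with a finite cost for all $\eps\in(0,1]$ outside a finite set.
\end{proposition}

We make no claim that this finite set is empty.

\paragraph{An example.}
In the unit disc, fix $\delta\in(0,\frac\pi{12})$ and let $\Gamma$ be the union of the three disjoint arcs
\[
\big(-\delta,\tfrac{2\pi}3+\delta\big),\qquad \big(\tfrac{5\pi}6-\delta,\pi+\delta\big),\qquad \big(\tfrac{5\pi}3-\delta,\tfrac{11\pi}6+\delta\big).
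\]
Every set \eqref{eq:mult} contains a half circle, so none is contained in $\Gamma$, and Lions' theorem does not apply.
On the other hand, every diameter has an endpoint in $\Gamma$.
Every other ray meets the first arc, whose length exceeds $2\pi/3$.
By compactness \eqref{eq:GCC} holds for $T$ large enough, and Theorem~\ref{th:main} applies.

\subsection{Sketch of proofs and plan of the paper}

At a given time frequency $\tau$, the operator has the classical factorization
\[
\eps\Delta^2-\Delta-\tau^2=\eps(\kappa^2-\Delta)(-\Delta-k^2),\qquad \tau^2=k^2+\eps k^4,\quad \kappa^2=k^2+\eps^{-1}.
\]
The first factor produces the boundary layer and the second one the propagation.
(Such a factorization also underlies the Carleman estimates of \cite{LRR}.)

\begin{itemize}
\item Section~\ref{sec:prelim} collects known facts on the trace $\Obs_\eps u$ and on semiclassical measures for the Dirichlet problem.
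\item Section~\ref{sec:reduction} contains the main new step.
Near the boundary we apply to $u$ the operator $\kappa^{-1}\big(\partial_r+\sqrt{\kappa^2-\Delta_{\bd}}\big)$, where $r$ is the distance to $\bd$.
This operator almost annihilates the boundary layer.
The resulting function vanishes on $\bd$, and its normal derivative is exactly a multiple of $\Obs_\eps u$.
It solves a Helmholtz equation whose source is not small, but is microlocally dominated by the function itself.
\item In Section~\ref{sec:CS} we prove that \eqref{eq:GCC} implies \eqref{eq:UO}.
We first treat solutions whose spectrum lies in a high window of bounded width, by the contradiction argument with measures of Lebeau \cite{Leb96}.
The limit measures travel along generalized rays at a speed in $[1,\infty]$, which is why no time is lost.
The use of spectral windows is in the spirit of \cite{BZ,RTTT}; here we need a constant independent of the width in order to keep the sharp time.
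Low frequencies are handled by letting $\eps\to0$, and this replaces the missing unique continuation theorem.
\item Section~\ref{sec:CN} proves the converse, Section~\ref{sec:fixed} proves Proposition~\ref{pr:fixed}, and Appendix~\ref{app:HUM} proves Corollary~\ref{cor:control}.
\end{itemize}

Throughout, $C$ denotes constants that depend only on $\Omega,T,\theta,b$ and on cut-off functions fixed once and for all.
Any other dependence is shown by a subscript.

\section{Preliminaries on traces and semiclassical measures}\label{sec:prelim}

For $\eps\in(0,1]$, let $A_\eps:=\eps\Delta^2-\Delta$ with domain $H^4(\Omega)\cap H^2_0(\Omega)$.
It is a positive selfadjoint operator with compact resolvent, and its eigenfunctions are smooth on $\Ob$.
We set $Q_\eps:=A_\eps^{1/2}$, so that $\|Q_\eps w\|^2=\|\nabla w\|^2+\eps\|\Delta w\|^2$ on $H^2_0(\Omega)$.
By duality,
\begin{equation}\label{eq:Qinv}
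\|Q_\eps^{-1}w\|\le C\|w\|_{H^{-1}(\Omega)} .
\end{equation}

Let $r$ be the signed distance to $\bd$, positive in $\Omega$.
For small $r_0$, we use normal coordinates $(r,x')\in(-r_0,r_0)\times\bd$ near the boundary. In these coordinates
\begin{equation}\label{eq:collar}
\Delta=\partial_r^2+m\,\partial_r+\Delta_{\bd}+rS,
\end{equation}
where $m$ is a smooth function and $S$ is a second order differential operator in $x'$, with coefficients smooth in $(r,x')$.
We fix $\chi=\chi(r)\in C_c^\infty((-r_0,r_0),[0,1])$ equal to $1$ near $0$.

\subsection{The observed trace and its limit}

The two lemmas of this subsection go back to Lions \cite{Lions87,Lions88}. We include the short proofs.
Fix a real vector field $Z$, smooth on $\Ob$ and equal to $\nu$ on $\bd$.
For an interval $I=(t_1,t_2)$, set
\[
\mathcal I_I(u):=\Rea\Big[\int_\Omega\partial_tu\;Z\cdot\nabla\bar u\Big]_{t_1}^{t_2}
+\int_I\!\int_\Omega\Big(\frac{\dive Z}2\big(|\partial_tu|^2-|\nabla u|^2\big)+\Rea\sum_{i,j}\partial_iZ_j\,\partial_iu\,\partial_j\bar u\Big).
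\]

\begin{lemma}\label{lem:rellich}
For all $\eps\in[0,1]$ and all solutions of \eqref{eq:P},
\begin{equation}\label{eq:rellich}
\Big|\frac12\int_I\|\Obs_\eps u\|_\partial^2\dd t-\mathcal I_I(u)\Big|\le C\int_I\eps\|\Delta u\|^2\dd t ,
\end{equation}
where the right-hand side is $0$ if $\eps=0$. In particular,
\begin{equation}\label{eq:direct}
\int_I\|\Obs_\eps u\|_\partial^2\dd t\le C(1+|I|)\,E_\eps(u).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rellich}]
Assume first that $u$ is smooth. Multiply the equation by $Z\cdot\nabla\bar u$, integrate, and take the real part.
The terms $\partial_t^2u-\Delta u$ give $\mathcal I_I(u)-\frac12\int_I\|\partial_\nu u\|_\partial^2\dd t$. This settles the case $\eps=0$.

If $\eps>0$, then on $\bd$ we have $\nabla u=0$ and $\partial_\nu(Z\cdot\nabla u)=\Delta u$. Hence
\[
\Rea\int_\Omega\Delta^2u\;Z\cdot\nabla\bar u=\Rea\int_\Omega\Delta u\;\Delta(Z\cdot\nabla\bar u)-\|\Delta u\|_\partial^2
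=-\frac12\|\Delta u\|^2_\partial+O\big(\|u\|_{H^2}^2\big).
\]
Since $\|u\|_{H^2}\le C\|\Delta u\|$ on $H^2_0(\Omega)$, this gives \eqref{eq:rellich}, and \eqref{eq:direct} follows.
Both extend by density to finite energy solutions, and this defines $\Obs_\eps u$ for them.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\eps_n\to0$, and let $u^n$ solve \textup{(P$_{\eps_n}$)} with $E_{\eps_n}(u^n)$ bounded.
Assume that the initial data converge weakly in $\Hc_0$ to those of a solution $u$ of \textup{(P$_0$)}.
\begin{enumerate}
\item We have $\Obs_{\eps_n}u^n\rightharpoonup\Obs_0u$ weakly in $L^2((0,T)\times\bd)$.
\item If the initial data are independent of $n$ and belong to $C_c^\infty(\Omega)^2$, the convergence is strong.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
The sequence $(u^n,\partial_tu^n,\partial_t^2u^n)$ is bounded in $L^\infty(\R;H^1_0\times L^2\times H^{-2})$.
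By Ascoli's theorem and uniqueness for (P$_0$), $(u^n(t),\partial_tu^n(t))$ converges weakly in $\Hc_0$ to $(u(t),\partial_tu(t))$ for every $t$.

Let $\psi\in C_c^\infty((0,T)\times\Ob)$. Write $\eps=\eps_n$ and $\psi_\eps:=\chi\,e^{-r/\sqrt\eps}\psi$.
On $\bd$, the function $\psi-\psi_\eps$ vanishes and has normal derivative $-\eps^{-1/2}\psi$.
Green's formula gives
\[
\int_0^T\!\!\int_{\bd}\Obs_\eps u^n\,\psi=\int_0^T\!\!\int_\Omega u^n\,(\partial_t^2+\eps\Delta^2-\Delta)(\psi-\psi_\eps).
\]
Since $|\nabla r|=1$, the terms of order $\eps^{-1}$ cancel in $(\partial_t^2+\eps\Delta^2-\Delta)\psi_\eps$.
This function is therefore bounded by $C_\psi\,\eps^{-1/2}e^{-r/\sqrt\eps}$.
By Hardy's inequality, its contribution is at most
\[
C_\psi\sup_t\|\nabla u^n(t)\|\;\big\|r\,\eps^{-1/2}e^{-r/\sqrt\eps}\big\|_{L^2(0,r_0)}=O(\eps^{1/4}).
\]
The contribution of $\psi$ tends to $\iint u\,(\partial_t^2-\Delta)\psi=\int_0^T\!\int_{\bd}\partial_\nu u\,\psi$.
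Together with \eqref{eq:direct}, this proves the first point.

In the second case, $E_{\eps_n}(u^n)\to E_0(u)$.
Conservation of energy and weak convergence then imply, for every $t$, that $(u^n(t),\partial_tu^n(t))$ converges strongly in $\Hc_0$ and that $\eps_n\|\Delta u^n(t)\|^2\to0$.
By \eqref{eq:rellich} and dominated convergence, the norm of $\Obs_{\eps_n}u^n$ in $L^2((0,T)\times\bd)$ tends to that of $\Obs_0u$.
This proves the second point.
\end{proof}

\subsection{Semiclassical measures for the Dirichlet problem}

Let $h_n\to0$, and let $(v_n)$, $(w_n)$ be bounded in $L^2(\Omega)$. We extend these functions by zero to $\R^d$.
After extraction, there is a complex measure $\mu[w,v]$ on $T^*\R^d$ such that
\[
\langle\Op_{h_n}(a)w_n,v_n\rangle_{L^2(\R^d)}\longrightarrow\mu[w,v](a),\qquad a\in C_c^\infty(T^*\R^d)
\]
(see \cite[Chapter 5]{Zworski}); the scalar product is linear in its first argument.
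The total variation of $\mu[w,v]$ is at most $\limsup\|w_n\|\|v_n\|$.
The measure $\mu[v]:=\mu[v,v]$ is nonnegative, and $\mu[w,v]$ is absolutely continuous with respect to it.

We use the following known description of these measures up to the boundary.
It originates in \cite{GL,Leb96,BL,Burq}.
The form with a source term is in \cite[Section 4]{GSW}, where it is written for exterior domains; the arguments there are local.
Functions on $\Sigma_b$ are regarded as functions on $\Sigma$.

\begin{theorem}\label{th:propagation}
Let $v_n\in H^2(\Omega)\cap H^1_0(\Omega)$ and $F_n$ be bounded in $L^2(\Omega)$, with
\[
(-h_n^2\Delta-1)v_n=h_nF_n\quad\text{in }\Omega .
\]
Assume that $\mu=\mu[v]$ and $\mu[F,v]$ exist. Then $\mu$ is supported in $\Sigma$, and the following hold.
\begin{enumerate}
\item For every real $q\in C^0(\Sigma_b)$ and every $s\in\R$,
\begin{equation}\label{eq:gen}
\mu(q\circ\varphi_s)-\mu(q)=\int_0^s\Ima\mu[F,v](q\circ\varphi_{s'})\dd s' .
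\end{equation}
\item Let $a\in C_c^\infty(T^*\R^d)$ be real, and let $K$ be a compact neighborhood in $\bd$ of the set of boundary points that lie under $\supp a$. Then
\begin{equation}\label{eq:free}
\big|\mu(\xi\cdot\nabla_xa)-\Ima\mu[F,v](a)\big|\le C\,\|\nabla_\xi a\|_{L^\infty}\limsup_{n\to\infty}\|h_n\partial_\nu v_n\|_{L^2(K)}^2 .
\end{equation}
\end{enumerate}
\end{theorem}

The bound \eqref{eq:free} is the part we need of the usual boundary formula.
That formula expresses the left-hand side as the integral, against the semiclassical measure of $h_n\partial_\nu v_n$, of the divided difference of $a$ between an incoming direction and the reflected one.

\section{Reduction of the clamped problem to a Dirichlet problem}\label{sec:reduction}

\paragraph{Spectral windows.}
For $\eps\in(0,1]$ and $1\le W\le\tau/2$, let $\Ec(\eps,\tau,W)$ be the span of the eigenfunctions of $Q_\eps$ with eigenvalue in $[\tau-W,\tau+W]$.
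Define $k>0$ by $\tau^2=k^2+\eps k^4$, and set
\begin{equation}\label{eq:param}
\kappa:=\sqrt{k^2+\eps^{-1}},\qquad h:=\frac1k,\qquad \sigma:=\frac k\kappa\in(0,1),\qquad \alpha:=\frac{\sqrt{1+\eps k^2}}{1+2\eps k^2}\in(0,1).
\end{equation}
Thus $1/\alpha=\mathrm d\tau/\mathrm dk$ is the group velocity.
We have $1\le k\le\min(\kappa,\tau)$, and $h\to0$ as $\tau\to\infty$, uniformly in $\eps$. Moreover,
\begin{equation}\label{eq:alg}
\tau=\sqrt\eps\,k\kappa,\qquad \eps^{-1}\tau=\alpha k\,(k^2+\kappa^2),\qquad \eps\Delta^2-\Delta-\tau^2=\eps(\kappa^2-\Delta)(-\Delta-k^2).
\end{equation}

\paragraph{The transformation.}
Let $\Lambda:=(\kappa^2-\Delta_{\bd})^{1/2}$, acting in the variable $x'$. Define
\begin{equation}\label{eq:R}
X:=\chi(r)\,(\partial_r+\Lambda-\kappa),\qquad R:=\mathrm{Id}+\kappa^{-1}X,\qquad \Cc:=h\kappa^{-1}[\Delta,X].
\end{equation}
Near $\bd$ we have $R=\kappa^{-1}(\partial_r+\Lambda)$, and away from $\bd$ we have $R=\mathrm{Id}$.

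The functions $\lambda\mapsto\sqrt{\kappa^2+\lambda}-\kappa$, for $\kappa\ge1$, form a bounded family of symbols of order $1/2$ on $[0,\infty)$.
Hence $\Lambda-\kappa$ stays in a bounded set of pseudodifferential operators of order one on $\bd$ (see \cite[Chapter XII]{Taylor}).
By \eqref{eq:collar}, it follows that
\begin{equation}\label{eq:Rbound}
\|Rw\|\le C\big(\|w\|+\kappa^{-1}\|\nabla w\|\big),\qquad \|\Cc w\|\le Ch\kappa^{-1}\|w\|_{H^2(\Omega)} .
\end{equation}

The main result of this section is the following.

\begin{proposition}\label{pr:reduction}
Let $U_0\in\Ec(\eps,\tau,W)$ with $\|U_0\|=1$. Set $U(t):=e^{-it(Q_\eps-\tau)}U_0$ and $V(t):=RU(t)$.
Then $V(t)$ is smooth on $\Ob$, and
\begin{equation}\label{eq:Vbd}
V=0\quad\text{and}\quad h\partial_\nu V=\tau^{-1}\Obs_\eps U\qquad\text{on }\bd .
\end{equation}
In $\Omega$,
\begin{equation}\label{eq:Veq}
(-h^2\Delta-1)V=h\big(2i\alpha\,\partial_tV-\Cc U+\mathsf r\big),\qquad \|\mathsf r(t)\|\le C_Wh^{1/2}.
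\end{equation}
Moreover, for all $j\ge0$ and $t\in\R$,
\begin{equation}\label{eq:Vder}
\|h\nabla\partial_t^jU\|+\|\partial_t^jV\|+\|\Cc\partial_t^jU\|+\|h\partial_\nu\partial_t^jV\|_\partial\le C_{W,j}.
\end{equation}
\end{proposition}

\subsection{Proof of Proposition~\ref{pr:reduction}}

We need a priori bounds on a window and an estimate on boundary layers.

\begin{lemma}\label{lem:apriori}
For all $U\in\Ec(\eps,\tau,W)$,
\[
\|\nabla U\|\le2k\|U\|,\qquad \|U\|_{H^2}\le Ck\kappa\|U\|,\qquad \|\Delta U\|_\partial\le C_W\,k\kappa\|U\|.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
Assume $\|U\|=1$. Since $\|\nabla U\|^2\le\|\Delta U\|$, we have
\[
\|\nabla U\|^2+\eps\|\nabla U\|^4\le\|Q_\eps U\|^2\le4\tau^2\le(2k)^2+\eps(2k)^4 .
\]
This gives the first bound. The second follows from $\sqrt\eps\|\Delta U\|\le2\tau$ and \eqref{eq:alg}.

For the third, set $g(t):=\Obs_\eps e^{-it(Q_\eps-\tau)}U$.
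Apply \eqref{eq:direct} to the solutions $e^{-itQ_\eps}U$ and $e^{-itQ_\eps}(Q_\eps-\tau)U$. This yields
\[
\|g(0)\|_\partial^2\le C\int_0^1\big(\|g\|_\partial^2+\|g'\|_\partial^2\big)\dd t\le CW^2\tau^2 ,
\]
and we use \eqref{eq:alg} again.
\end{proof}

The next lemma shows that $R$ gains a factor $\kappa^{-1}$ on the boundary layer.

\begin{lemma}\label{lem:layer}
Let $z\in C^\infty(\Ob)$ satisfy $(\kappa^2-\Delta)z=F$ in $\Omega$ and $z=g$ on $\bd$. Then
\[
\|z\|\le C\big(\kappa^{-2}\|F\|+\kappa^{-1/2}\|g\|_\partial\big),\qquad
\|Rz\|\le C\big(\kappa^{-2}\|F\|+\kappa^{-3/2}\|g\|_\partial\big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:layer}]
Set $\mathsf e:=e^{-r\Lambda}g$ for $r\ge0$.
Since $\Lambda\ge\kappa$, the spectral theorem gives
\begin{equation}\label{eq:e}
\|\mathsf e\|_{L^2(\R_+\times\bd)}+\|r\Lambda\mathsf e\|_{L^2(\R_+\times\bd)}\le C\kappa^{-1/2}\|g\|_\partial .
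\end{equation}
Write $z=z_0+z_1$ with $z_0:=\chi\mathsf e$, so that $z_1\in H^1_0(\Omega)$.
We have $(\kappa^2-\partial_r^2-\Delta_{\bd})\mathsf e=0$ and $\partial_r\mathsf e=-\Lambda\mathsf e$. Hence, by \eqref{eq:collar},
\[
(\kappa^2-\Delta)z_0=(m\chi+2\chi')\Lambda\mathsf e-\chi\,rS\mathsf e-(\chi''+m\chi')\mathsf e .
\]
Pair this identity with $z_1$.
In the first term we move $\Lambda$ to the other factor, and in the second we integrate by parts once in $x'$.
Since $\|\Lambda w\|_\partial^2=\|\nabla_{x'}w\|_\partial^2+\kappa^2\|w\|_\partial^2$, we obtain from \eqref{eq:e} that
\[
\big|\langle(\kappa^2-\Delta)z_0,z_1\rangle\big|\le C\kappa^{-1/2}\|g\|_\partial\,\big(\|\nabla z_1\|+\kappa\|z_1\|\big).
\]
The energy identity for $(\kappa^2-\Delta)z_1=F-(\kappa^2-\Delta)z_0$ then gives
\[
\|\nabla z_1\|+\kappa\|z_1\|\le C\big(\kappa^{-1}\|F\|+\kappa^{-1/2}\|g\|_\partial\big).
\]
By \eqref{eq:Rbound}, we deduce $\|z_1\|+\|Rz_1\|\le C(\kappa^{-2}\|F\|+\kappa^{-3/2}\|g\|_\partial)$.

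It remains to treat $z_0$. We have $\|z_0\|\le C\kappa^{-1/2}\|g\|_\partial$ by \eqref{eq:e}, and
\[
Rz_0=\big(\chi(1-\chi)+\kappa^{-1}\chi\chi'\big)\mathsf e .
\]
This function is supported in $\{r\ge r_1\}$ for a fixed $r_1>0$, so its norm is at most $Ce^{-r_1\kappa}\|g\|_\partial$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:reduction}]
On $\bd$ we have $U=\partial_rU=0$. Therefore $V=0$ and $\partial_rV=\kappa^{-1}\partial_r^2U=\kappa^{-1}\Delta U$ there.
Since $\partial_\nu=-\partial_r$, this gives \eqref{eq:Vbd} by \eqref{eq:alg}.

Each $\partial_t^jU$ belongs to $\Ec(\eps,\tau,W)$ and has norm at most $W^j$.
Hence \eqref{eq:Vder} follows from Lemma~\ref{lem:apriori}, \eqref{eq:Rbound} and \eqref{eq:Vbd}.
In particular, $\|Rw\|\le C\|w\|$ for all $w\in\Ec(\eps,\tau,W)$.

We turn to \eqref{eq:Veq}. For $w\in\Ec(\eps,\tau,W)$, set
\[
z_w:=(-\Delta-k^2)w,\qquad Gw:=\tau^{-1}(A_\eps-\tau^2)w .
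\]
The operator $G$ maps $\Ec(\eps,\tau,W)$ to itself with norm at most $3W$. By \eqref{eq:alg},
\begin{equation}\label{eq:z}
(\kappa^2-\Delta)z_w=\alpha k\,(k^2+\kappa^2)\,Gw\quad\text{in }\Omega,\qquad z_w=-\Delta w\quad\text{on }\bd .
\end{equation}
Lemma~\ref{lem:apriori} and the first bound of Lemma~\ref{lem:layer} thus give
\begin{equation}\label{eq:zrough}
\|z_w\|\le C_W\,k\kappa^{1/2}\|w\| .
\end{equation}

Now let $z':=z_U-\alpha k\,GU$. Since $GU$ vanishes on $\bd$, \eqref{eq:z} implies
\[
(\kappa^2-\Delta)z'=-\alpha k\,z_{GU}\quad\text{in }\Omega,\qquad z'=-\Delta U\quad\text{on }\bd .
\]
We apply the second bound of Lemma~\ref{lem:layer}, using \eqref{eq:zrough} for $w=GU$ and the inequality $k\le\kappa$:
\[
\|Rz'\|\le C_W\big(k^2\kappa^{-3/2}+k\kappa^{-1/2}\big)\le C_W\,k\,h^{1/2}.
\]
On the other hand, $(-\Delta-k^2)V=Rz_U-\kappa^{-1}[\Delta,X]U$. Multiplying by $h^2$, we get
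\[
(-h^2\Delta-1)V=h\big(\alpha RGU-\Cc U+hRz'\big).
\]
Finally $GU=2i\partial_tU+\tau^{-1}(Q_\eps-\tau)^2U$, so that $\|RGU-2i\partial_tV\|\le CW^2\tau^{-1}\le CW^2h$.
This proves \eqref{eq:Veq}.
\end{proof}

\subsection{Action on semiclassical measures}

The term $\Cc U$ in \eqref{eq:Veq} is not small when $k$ and $\kappa$ are comparable.
The next lemma shows that it only multiplies the measure by a bounded function.

\begin{lemma}\label{lem:symbols}
There is $C_0\ge1$, depending only on $\Omega$ and $\chi$, with the following property.
Let $W$ be fixed and let $U_n\in\Ec(\eps_n,\tau_n,W)$, with $\|U_n\|=1$, $\tau_n\to\infty$ and $\sigma_n\to\sigma\in[0,1]$.
Assume that $\mu[U]$ exists, and set $V_n:=R_nU_n$.
Then $\mu[V]$ and $\mu[\Cc U,V]$ exist and are supported in $\Sigma$, and
\[
1\le\mu[V](\Sigma)\le C_0,\qquad \mu[\Cc U,V]=\beta\,\mu[V],
\]
where $\beta\in C^0(\Sigma)$ depends only on $\sigma$ and satisfies $|\beta|\le C_0$.
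\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:symbols}]
The operators $R$ and $\Cc$ are defined on $\R^d$ and involve at most two derivatives in $r$.
The extension of $U_n$ by zero lies in $H^2(\R^d)$.
Hence applying $R$ or $\Cc$ to $U_n$ commutes with the extension by zero. Next,
\[
h(\Lambda-\kappa)=\Phi_\sigma(-h^2\Delta_{\bd}),\qquad \Phi_\sigma(\lambda):=\frac{\sigma\lambda}{1+\sqrt{1+\sigma^2\lambda}}\ge0 .
\]
The functions $\Phi_\sigma$, $\sigma\in[0,1]$, form a bounded family of symbols of order $1/2$ and depend smoothly on $\sigma$.
So $h(\Lambda-\kappa)$ is a semiclassical pseudodifferential operator in $x'$, uniformly in $\sigma$, with principal symbol $\Phi_\sigma(|\xi'|^2_{\bd})$.

Since $R=\mathrm{Id}+\sigma\,hX$ and $\Cc=h^{-1}[h^2\Delta,R]$, these two operators have principal symbols
\[
\ell_\sigma=1+\sigma\chi(r)\big(i\xi_r+\Phi_\sigma(|\xi'|_{\bd}^2)\big),\qquad c_\sigma=i\{|\xi|^2,\ell_\sigma\},
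\]
in the sense of composition with $\Op_h(a)$ for $a\in C_c^\infty(T^*\R^d)$. Therefore
\[
\mu[V]=|\ell_\sigma|^2\mu[U],\qquad \mu[\Cc U,V]=c_\sigma\overline{\ell_\sigma}\,\mu[U].
\]

We have $\Rea\ell_\sigma\ge1$, and $\ell_\sigma,c_\sigma$ are bounded on $\Sigma$ uniformly in $\sigma\in[0,1]$.
The measure $\mu[U]$ has mass one, because $h_n\nabla U_n$ is bounded in $L^2(\R^d)$ and $\Omega$ is bounded.
By Proposition~\ref{pr:reduction} at $t=0$ and Theorem~\ref{th:propagation}, $\mu[V]$ is supported in $\Sigma$, and hence so is $\mu[U]$.
The lemma follows with $\beta:=c_\sigma/\ell_\sigma$.
\end{proof}

\section{\texorpdfstring{\eqref{eq:GCC} implies uniform observability \eqref{eq:UO}}{(GCC) implies uniform observability (UO)}}\label{sec:CS}

In this section we assume \eqref{eq:GCC}.

\subsection{Observability on high spectral windows}

\begin{proposition}\label{pr:window}
There are $c_0>0$ and a real function $\theta_0\in C_c^\infty((0,T))$ with the following property.
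For every $W\ge1$ there is $\tau_W\ge2W$ such that, for all $\eps\in(0,1]$, $\tau\ge\tau_W$ and $U_0\in\Ec(\eps,\tau,W)$,
\begin{equation}\label{eq:window}
\int_\R\theta_0(t)^2\,\big\|b\,\Obs_\eps e^{-itQ_\eps}U_0\big\|_\partial^2\dd t\ge c_0\,\tau^2\|U_0\|^2 .
\end{equation}
\end{proposition}

It is essential that $c_0$ and $\theta_0$ do not depend on $W$.
The proof therefore takes two successive limits. The first one, with $W$ fixed, is described by the next lemma.
We introduce the open set
\[
\Vc:=\big\{(t,x,\xi)\in(0,T)\times T^*\R^d:\ x\notin\bd\setminus\Gamma\big\}.
\]

\begin{lemma}\label{lem:measures}
Let $W$ be fixed, and let $U_{0,n}\in\Ec(\eps_n,\tau_n,W)$ with $\|U_{0,n}\|=1$ and $\tau_n\to\infty$.
After extraction, the functions
\[
N_n(t):=\tau_n^{-2}\big\|b\,\Obs_{\eps_n}e^{-itQ_{\eps_n}}U_{0,n}\big\|_\partial^2
\]
converge locally uniformly to a function $N$.
Moreover, there are $\alpha\in[0,1]$ and a continuous family $(\mu_t)_{t\in\R}$ of nonnegative measures on $\Sigma$ with the following properties.
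\begin{enumerate}
\item For all $t$, we have $1\le\mu_t(\Sigma)\le C_0$.
\item For all $t,s\in\R$ and all nonnegative $q\in C^0(\Sigma_b)$,
\[
\mu_{t-\alpha s}(q\circ\varphi_s)\le e^{C_0|s|}\mu_t(q).
\]
\item For every real $a\in C_c^\infty(\Vc)$, with $I_a$ the projection of $\supp a$ on the time axis,
\[
\Big|\int_\R\mu_t\big((\alpha\partial_t+\xi\cdot\nabla_x)a(t)\big)\dd t\Big|\le C_0\int_\R\mu_t(|a(t)|)\dd t+C_a\int_{I_a}N(t)\dd t .
\]
\end{enumerate}
Here $C_0$ is the constant of Lemma~\ref{lem:symbols}. Neither $C_0$ nor $C_a$ depends on $W$ or on the sequence.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:measures}]
Let $U_n(t)$ and $V_n(t)$ be as in Proposition~\ref{pr:reduction}.
We may assume that the parameters \eqref{eq:param} satisfy $\alpha_n\to\alpha$ and $\sigma_n\to\sigma$.
By \eqref{eq:Vbd}, we have $N_n=\|b\,h_n\partial_\nu V_n\|_\partial^2$.

The bounds \eqref{eq:Vder} give equicontinuity in $t$.
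By a diagonal extraction, we may therefore assume that $N_n\to N$ locally uniformly, and that the measures $\mu[U(t)]$ and $\mu[\partial_tV(t),V(t)]$ exist for all $t$.
Set $\mu_t:=\mu[V(t)]$. The first point is then given by Lemma~\ref{lem:symbols}.
By \eqref{eq:Vder} again, $t\mapsto\mu_t$ is of class $C^1$ for the total variation norm, with derivative $\dot\mu_t=2\Rea\mu[\partial_tV(t),V(t)]$.

For each fixed $t$, we apply Theorem~\ref{th:propagation} to \eqref{eq:Veq}, whose source is $F=2i\alpha_n\partial_tV-\Cc U+\mathsf r$.
By Lemma~\ref{lem:symbols},
\begin{equation}\label{eq:source}
\Ima\mu[F(t),V(t)]=\alpha\dot\mu_t-(\Ima\beta)\,\mu_t .
\end{equation}

Let $q\ge0$ be continuous on $\Sigma_b$, and set $H(t,s):=\mu_t(q\circ\varphi_s)$.
By \eqref{eq:gen} and \eqref{eq:source}, $H$ is of class $C^1$ and
\[
|\partial_sH-\alpha\,\partial_tH|\le C_0H .
\]
Gr\"onwall's lemma for $s\mapsto H(t-\alpha s,s)$ gives the second point.

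For the third point, apply \eqref{eq:free} to $a(t,\cdot)$, with a compact set $K\subset\Gamma$ that depends only on $a$.
Since $b$ is bounded below on $K$, we obtain for $t\in I_a$
\[
\big|\mu_t(\xi\cdot\nabla_xa(t))-\alpha\dot\mu_t(a(t))\big|\le C_0\,\mu_t(|a(t)|)+C_aN(t).
\]
It remains to integrate by parts in $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:window}]
For $p\ge1$, choose a real function $\theta_p\in C_c^\infty((0,T))$ equal to $1$ on $[1/p,T-1/p]$.
Assume that the proposition is false.
Then, for each $p$, there are a width $W_p$ and a normalized sequence with $\tau_n\to\infty$ that violates \eqref{eq:window} with $\theta_p$ and $1/p$ in place of $\theta_0$ and $c_0$.
Lemma~\ref{lem:measures} provides $\alpha^p$, $(\mu^p_t)_t$ and $N^p$ with
\[
\int_\R\theta_p^2\,N^p\dd t\le\frac1p .
\]
After extraction, $\alpha^p\to\alpha\in[0,1]$, and the measures $\mu_t^p\dd t$ converge vaguely to a measure $\bar\mu$ on $\R\times\Sigma$.
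Let $\mathcal S$ be the support of $\bar\mu$, and let $\mathcal S_b$ be its image in $\R\times\Sigma_b$.
Since $\Sigma$ is compact, $\mathcal S_b$ is the support of the image measure.
We pass to the limit in the three properties of Lemma~\ref{lem:measures}.

First, $\bar\mu(I\times\Sigma)\ge|I|$ for every compact interval $I$.
As $\mathcal S$ is closed and $\Sigma$ is compact, it follows that
\begin{equation}\label{eq:slice}
\mathcal S_b\cap(\{t\}\times\Sigma_b)\neq\emptyset\qquad\text{for every }t\in\R .
\end{equation}

Second, set $\Psi_s(t,\rho):=(t+\alpha s,\varphi_s(\rho))$.
For every nonnegative $q\in C_c^0(\R\times\Sigma_b)$, we have $\bar\mu(q\circ\Psi_s)\le e^{C_0|s|}\bar\mu(q)$. Hence
\begin{equation}\label{eq:invariant}
\Psi_s(\mathcal S_b)\subset\mathcal S_b\qquad\text{for every }s\in\R .
\end{equation}

Third, for every real $a\in C_c^\infty(\Vc)$,
\[
\big|\bar\mu\big((\alpha\partial_t+\xi\cdot\nabla_x)a\big)\big|\le C_0\,\bar\mu(|a|).
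\]
Apply this to the translates $a(t+\alpha s,x+s\xi,\xi)$ of a nonnegative function with small support, and use Gr\"onwall's lemma.
We find that if $(t,x,\xi)\in\mathcal S\cap\Vc$, then $(t+\alpha s,x+s\xi,\xi)\in\mathcal S$ for all small $|s|$.
But $\mathcal S$ lies over $\Ob$. By the definition of nondiffractive points, we conclude that
\begin{equation}\label{eq:vanish}
(t,\rho)\notin\mathcal S_b\qquad\text{if }t\in(0,T)\text{ and }\rho\text{ is a nondiffractive point over }\Gamma .
\end{equation}

We can now conclude. Set $t_0:=0$ if $\alpha>0$, and $t_0:=T/2$ if $\alpha=0$.
By \eqref{eq:slice}, there is $\rho$ with $(t_0,\rho)\in\mathcal S_b$.
By \eqref{eq:GCC}, there is $s\in(0,T)$ such that $\varphi_s(\rho)$ is a nondiffractive point over $\Gamma$.
Since $\alpha\le1$, the time $t_0+\alpha s$ belongs to $(0,T)$.
Thus $\Psi_s(t_0,\rho)$ belongs to $\mathcal S_b$ by \eqref{eq:invariant}, which contradicts \eqref{eq:vanish}.
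\end{proof}

\subsection{Summation over the windows}

\begin{proposition}\label{pr:weak}
For all $\eps\in(0,1]$ and all solutions of \eqref{eq:P},
\begin{equation}\label{eq:weak}
E_\eps(u)\le C\int_\R\theta_0^2\,\|b\,\Obs_\eps u\|_\partial^2\dd t+C\big(\|u_0\|^2+\|Q_\eps^{-1}u_1\|^2\big).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{pr:weak}]
By density and \eqref{eq:direct}, we may assume that the data are finite sums of eigenfunctions.
Write $u=e^{-itQ_\eps}u_++e^{itQ_\eps}u_-$. Then
\[
E:=E_\eps(u)=\|Q_\eps u_+\|^2+\|Q_\eps u_-\|^2,\qquad \|u_+\|^2+\|u_-\|^2=\tfrac12\big(\|u_0\|^2+\|Q_\eps^{-1}u_1\|^2\big).
\]
Set $g:=b\,\Obs_\eps u$, and denote by $\|\cdot\|_*$ the norm of $L^2(\R\times\bd)$.
Choose a real function $\phi\in C_c^\infty((-1,1))$ with $\sum_{j\in\Z}\phi(\lambda-j)^2=1$.
For $W\ge1$, to be fixed later, let $\phi_j(\lambda):=\phi(\lambda/W-j)$ and $D_t:=-i\partial_t$.

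\emph{Commutator estimate.} We claim that
\begin{equation}\label{eq:comm}
\sum_{j\in\Z}\big\|[\phi_j(D_t),\theta_0]g\big\|_*^2\le CW^{-2}E .
\end{equation}
Let $\check\phi$ be the inverse Fourier transform of $\phi$. Then
\[
[\phi_j(D_t),\theta_0]g(t)=\int_\R e^{ijWs}H_t(s)\dd s,\qquad H_t(s):=W\check\phi(Ws)\big(\theta_0(t-s)-\theta_0(t)\big)g(t-s).
\]
Parseval's identity for the $2\pi/W$-periodization of $H_t$, followed by the Cauchy--Schwarz inequality, gives
\[
\sum_{j\in\Z}\Big\|\int_\R e^{ijWs}H_t(s)\dd s\Big\|_\partial^2\le\frac CW\int_\R(1+W^2s^2)\,\|H_t(s)\|_\partial^2\dd s .
\]
For fixed $s$, the function $t\mapsto\theta_0(t-s)-\theta_0(t)$ is bounded by $C|s|$ and is supported in two intervals of length $T$.
By \eqref{eq:direct}, we get $\int_\R\|H_t(s)\|_\partial^2\dd t\le CW^2s^2|\check\phi(Ws)|^2E$.
Integration in $s$ proves \eqref{eq:comm}.

\emph{Summation.} Let $J\ge2$ be an integer with $JW\ge\tau_W$.
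For $j\le-J$, we have $\phi_j(D_t)u=e^{-itQ_\eps}\phi_j(-Q_\eps)u_+$, and $\phi_j(-Q_\eps)u_+$ belongs to $\Ec(\eps,|j|W,W)$.
On this space $Q_\eps\le2|j|W$, so Proposition~\ref{pr:window} gives
\[
\|\theta_0\,\phi_j(D_t)g\|_*^2\ge\frac{c_0}4\,\|Q_\eps\phi_j(-Q_\eps)u_+\|^2 .
\]
For $j\ge J$, the same bound holds with $\phi_j(Q_\eps)u_-$ in place of $\phi_j(-Q_\eps)u_+$, by complex conjugation.

We have $\sum_{|j|\ge J}\phi_j^2=1$ on $\{|\lambda|\ge JW\}$, and $\sum_j\|\phi_j(D_t)(\theta_0g)\|_*^2=\|\theta_0g\|_*^2$.
Summing over $|j|\ge J$ and using \eqref{eq:comm}, we obtain
\[
\frac{c_0}4\Big(E-(JW)^2\big(\|u_+\|^2+\|u_-\|^2\big)\Big)\le2\|\theta_0g\|_*^2+CW^{-2}E .
\]
Since $c_0$ and $C$ do not depend on $W$, we can fix $W$ so that $CW^{-2}\le c_0/8$. This proves \eqref{eq:weak}.
\end{proof}

\subsection{Conclusion of the contradiction argument}

\begin{proof}[Proof that \eqref{eq:GCC} implies \eqref{eq:UO} in Theorem~\ref{th:main}]
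Assume that the second assertion of Theorem~\ref{th:main} fails.
Then there are $\eps_n\to0$ and solutions $u^n$ of (P$_{\eps_n}$) with
\[
E_{\eps_n}(u^n)=1,\qquad \theta b\,\Obs_{\eps_n}u^n\longrightarrow0\quad\text{in }L^2((0,T)\times\bd).
\]
After extraction, their initial data converge weakly in $\Hc_0$, and hence strongly in $L^2(\Omega)\times H^{-1}(\Omega)$, to the data of a solution $u$ of (P$_0$).

By Lemma~\ref{lem:limit}, $\theta b\,\Obs_0u=0$. Theorem~\ref{th:BLR} then gives $u=0$.
Using $|\theta_0|\le C\theta$ and \eqref{eq:Qinv}, we see that the right-hand side of \eqref{eq:weak}, applied to $u^n$, tends to zero.
The left-hand side equals $1$, a contradiction.
\end{proof}

\section{\texorpdfstring{Uniform observability \eqref{eq:UO} implies \eqref{eq:GCC}}{Uniform observability (UO) implies (GCC)}}\label{sec:CN}

\begin{proof}[Proof of the necessity in Theorem~\ref{th:main}]
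Fix $(u_0,u_1)\in C_c^\infty(\Omega)^2$.
For $\eps\in[0,\eps_0]$, let $u^\eps$ be the solution of \eqref{eq:P} with these data.
As $\eps\to0$, we have $E_\eps(u^\eps)\to E_0(u^0)$.
By the second point of Lemma~\ref{lem:limit}, $\Obs_\eps u^\eps\to\Obs_0u^0$ strongly in $L^2((0,T)\times\bd)$.
Passing to the limit in \eqref{eq:UO}, we get
\[
E_0(u^0)\le\mathfrak C\int_0^T\theta^2\,\|b\,\partial_\nu u^0\|_\partial^2\dd t .
\]
By density and \eqref{eq:direct}, this extends to all data in $\Hc_0$.
Theorem~\ref{th:BLR} now gives \eqref{eq:GCC}.
\end{proof}

\section{Observability for fixed values of the parameter}\label{sec:fixed}

\begin{proof}[Proof of Proposition~\ref{pr:fixed}]
By Theorem~\ref{th:main}, it is enough to consider $\eps\in[\eps_0,1]$.

\emph{Reduction to eigenfunctions.}
We follow the compactness-uniqueness argument of \cite{BLR}.
Let $\mathcal N_\eps$ be the space of solutions of \eqref{eq:P} such that $\Obs_\eps u=0$ on $(0,T)\times\Gamma$.
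The last term of \eqref{eq:weak} is compact on $\Hc_\eps$.
Hence $\mathcal N_\eps$ has finite dimension, and \eqref{eq:P} is observable with a finite cost if and only if $\mathcal N_\eps=\{0\}$.

Let $u\in\mathcal N_\eps$, and apply \eqref{eq:weak} to its difference quotients in time.
Since $\theta_0$ is compactly supported in $(0,T)$, the observation term vanishes for small increments, and the last term is bounded by $CE_\eps(u)$.
So $\partial_tu$ has finite energy and belongs to $\mathcal N_\eps$.
If $\mathcal N_\eps\ne\{0\}$, then $\partial_t$ has an eigenvector in this space. This gives $w\neq0$ and $\lambda>0$ with
\begin{equation}\label{eq:invisible}
A_\eps w=\lambda w,\qquad \Delta w=0\ \text{ on }\Gamma .
\end{equation}
Applying \eqref{eq:weak} to $e^{it\sqrt\lambda}w$, we find that $\lambda\le\lambda_*$, for some $\lambda_*$ independent of $\eps$.
By Theorem~\ref{th:main}, \eqref{eq:invisible} has no nonzero solution when $\eps\le\eps_0$.

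\emph{Analytic continuation.}
The operators $A_\eps$, $\eps>0$, form a selfadjoint holomorphic family of type (A) with compact resolvent.
By \cite[Theorem VII.3.9]{Kato}, there is an orthonormal basis of eigenfunctions $w_j(\eps)$, with eigenvalues $\lambda_j(\eps)$, all real analytic in $\eps\in(0,\infty)$.
The identity $w_j=\lambda_jA_\eps^{-1}w_j$ shows that $w_j$ is analytic with values in $H^4(\Omega)$.

Since $\lambda_j'=\|\Delta w_j\|^2>0$, only finitely many branches $\lambda_j$ take a value at most $\lambda_*$ on $[\eps_0,1]$.
We group together those of them that coincide identically.
Branches from different groups meet at finitely many points of $[\eps_0,1]$.

For each group, the Gram determinant in $L^2(\bd)$ of the functions $b\,\Delta w_j(\eps)$ is analytic in $\eps$.
It does not vanish for $\eps\le\eps_0$, so it has finitely many zeros in $[\eps_0,1]$.
Away from these crossing points and zeros, each eigenspace with eigenvalue at most $\lambda_*$ is spanned by a single group, and \eqref{eq:invisible} has no nonzero solution.
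\end{proof}

\appendix
\section{Hilbert Uniqueness Method and convergence of the controls}\label{app:HUM}

In this appendix all functions are real valued, and $(\cdot,\cdot)$ is the scalar product of $L^2((0,T)\times\bd)$.
We identify a solution of \eqref{eq:P} with its initial data.
Solutions of \eqref{eq:control} and \eqref{eq:control0} are understood in the sense of transposition \cite{Lions88}.
By Green's formula, for $\eps\in[0,1]$, a control $f$ drives $(y_0,y_1)$ to rest at time $T$ if and only if
\begin{equation}\label{eq:duality}
(f,\theta b\,\Obs_\eps u)=\mathcal L(u):=\langle y_1,u_0\rangle-\langle y_0,u_1\rangle\qquad\text{for all solutions $u$ of \eqref{eq:P}.}
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:control}]
Set $M:=\|(y_0,y_1)\|_{L^2\times H^{-1}}$. Then $|\mathcal L(u)|\le CM\,E_\eps(u)^{1/2}$.

Let $\eps\in[0,\eps_0]$.
By \eqref{eq:direct} and Theorems~\ref{th:BLR} and~\ref{th:main}, the form $(\theta b\,\Obs_\eps u,\theta b\,\Obs_\eps v)$ is a scalar product on $\Hc_\eps$.
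It is equivalent to the energy, uniformly in $\eps$.
The Riesz representation theorem gives a unique solution $\hat u^\eps$ of \eqref{eq:P} such that $f_\eps:=\theta b\,\Obs_\eps\hat u^\eps$ satisfies \eqref{eq:duality}.
Any other control differs from $f_\eps$ by a function orthogonal to $f_\eps$, so $f_\eps$ is the control of minimal norm.
Moreover,
\[
E_\eps(\hat u^\eps)\le C\,(f_\eps,f_\eps)=C\,\mathcal L(\hat u^\eps)\le CM\,E_\eps(\hat u^\eps)^{1/2}.
\]
Hence $E_\eps(\hat u^\eps)+(f_\eps,f_\eps)\le CM^2$, which is the uniform bound.

Now let $\eps_n\to0$.
After extraction, the data of $\hat u^{\eps_n}$ converge weakly in $\Hc_0$ to those of a solution $\hat u$ of (P$_0$).
By the first point of Lemma~\ref{lem:limit}, $f_{\eps_n}\rightharpoonup\theta b\,\Obs_0\hat u$.
By the second point, we can pass to the limit in \eqref{eq:duality} for test data in $C_c^\infty(\Omega)^2$.
Such data are dense in $\Hc_0$, so $\hat u=\hat u^0$ and $f_{\eps_n}\rightharpoonup f_0$. Finally,
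\[
(f_{\eps_n},f_{\eps_n})=\mathcal L(\hat u^{\eps_n})\longrightarrow\mathcal L(\hat u^0)=(f_0,f_0),
\]
so the convergence is strong.
The limit does not depend on the subsequence, and therefore $f_\eps\to f_0$ as $\eps\to0$.
\end{proof}

\end{document}
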